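\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\rr{{\mathbb R}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\E{{\mathcal E}}
\def\Ob{\overline\Omega}
\def\dist{{\rm dist}}
\def\CAP{{\rm Cap}}
\def\capp{{\rm cap}_p}
\def\cp{{\rm c}_p}
\def\fv{\varphi_{\rm vol}}
\def\flog{\varphi_{\log}}

\title{Nonlocal Dirichlet problems in perforated domains:\\
arbitrary perforations and all scaling regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We study vectorial convolution-type energies with interaction range $\e\to0$ and growth $p\in(1,\infty)$, restricted to functions that vanish on an arbitrary measurable set $P_\e$. The integrand need not be convex or homogeneous. We prove that, up to subsequences, the $\Gamma$-limit is the unconstrained limit plus a term $\int g(x,u)\,d\mu$, where $\mu$ is a capacitary measure. For periodic or stationary ergodic families of balls we compute this term for every $p$ and every relative size of range, spacing and radius. This extends the theorems of Alicandro, Gelli and Leone, settles the regime they left open, and confirms their predictions on non-homogeneous integrands and random perforations. Two new densities appear. One is proportional to the volume of the holes. The other, for $p=d$, is an infimal convolution of a volume term and a capacitary term.

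\section{Introduction}

Convolution-type functionals
\begin{equation}\label{intro1}
\frac1{\e^d}\int_\Omega\int_\Omega f\Big(\frac{y-x}\e,\frac{u(y)-u(x)}\e\Big)\,dx\,dy,\qquad u:\Omega\subset\rr^d\to\rr^m,
\end{equation}
describe pair interactions of range $\e$, as in peridynamics or population dynamics. Their convergence to local energies goes back to Bourgain, Brezis and Mironescu \cite{BBM} and Ponce \cite{Po}. By the general theory in \cite{AABPT}, if $f$ has growth $p>1$ then their $\Gamma$-limit is an integral $\int_\Omega f_{hom}(\nabla u)\,dx$. This paper is concerned with how the limit changes when $u$ is required to vanish on a set that varies with $\e$.

For local energies the question is classical. If the set is a $\delta$-periodic array of balls of critical radius, a zero-order ``strange term'' appears. We refer to Cioranescu and Murat \cite{CM} and, for vectorial energies, to Ansini and Braides \cite{AB} when $p<d$ and Sigalotti \cite{Si} when $p=d$. Random balls are treated under minimal moment conditions in \cite{GHV,SZZ}. For arbitrary sets the strange term is described by a capacitary measure. This was proved for scalar convex or monotone problems in \cite{DMMo,DMD,DMG,DMMu} and for monotone systems in \cite{CG,CCL}.

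For the energies \eqref{intro1}, the linear case was considered by Pereira and Rossi \cite{PR}. The closest work is that of Alicandro, Gelli and Leone \cite{AGL}. They take $f$ $p$-homogeneous, $p<d$, and $\delta$-periodic balls of radius $r$. For $r\sim\delta^{d/(d-p)}$ they obtain a strange term given by a local capacity if $\e\ll r$ and by a nonlocal capacity if $\e\sim r$. For $\e\gg r$ they show that the holes have no effect if $r^d\ll\e^p\delta^d$, and they leave the other radii open. They also predict that their results extend to non-homogeneous integrands and to random perforations. Brusca and Fusco \cite{BF} have since treated periodic holes for $p=d$ and $\e\ll r$, leaving open the regime $\e\sim r$. Related results for discrete and fractional energies are in \cite{Fu} and \cite{DFZ,Fo}.

Our first result, Theorem \ref{th:A}, needs no assumption on the shape, size or distribution of the holes, no homogeneity, and no relation between $p$ and $d$. For any measurable sets, a subsequence of the constrained energies $\Gamma$-converges to
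\[
\int_\Omega f_{hom}(\nabla u)\,dx+\int_{\Ob}g(x,\tilde u)\,d\mu .
\]
The second term is the least energy needed to cancel $u$ on the holes by a concentrating perturbation. In particular, the holes never interact with the microstructure produced by a nonconvex $f$.

Our second result, Theorem \ref{th:B}, computes this term for periodic and random balls, for every $p$ and in every regime. In the regime left open in \cite{AGL} the critical radius is $r\sim\e^{p/d}\delta$. If $r^d/(\e^p\delta^d)\to\gamma$, the density of the strange term for the lattice is
\[
\gamma\,|B_1|\int_{\rr^d}\big(f^\infty(\xi,z)+f^\infty(\xi,-z)\big)\,d\xi,
\]
where $f^\infty$ is the $p$-homogeneous part of $f$ at infinity. The ratio $\e/\delta$ plays no role. The same formula holds for $p>d$, where local energies have no critical radius at all. For $p=d$ this density and the logarithmic capacity combine by infimal convolution. For $p=d$ and $\e\sim r$ the density turns out to be the same as for $\e\ll r$, in contrast with the case $p<d$.

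The main tool is a decoupling theorem (Theorem \ref{th:dec}). By truncating at a vanishing height, we split any sequence of bounded energy into an oscillating part and a concentrating part, whose energies add up and of which only the second sees the constraint. This is in the spirit of \cite{BL,FMP}. The height is selected by De Giorgi's averaging argument, which is used for large heights in \cite{BDV,AGL}. The construction of $\mu$ from a single function $w$ is inspired by \cite{DMG,DMMu}, and the construction of $g$ by comparison with a model problem is inspired by \cite{CG}. For balls we use a version of the joining lemma of \cite{AB,AGL}, the distinction between good and bad holes of \cite{GHV}, and, for $p=d$, the multiscale argument of \cite{BF}.

We do not consider the case $p=1$ or non-integrable kernels, and we do not characterize the pairs $(g,\mu)$ that can arise from a given $f$.

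\section{Notation}

We fix $d\ge2$, $m\ge1$, $p\in(1,\infty)$ and a bounded open set $\Omega\subset\rr^d$ with Lipschitz boundary. The open ball of centre $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. We write $|E|$ for the Lebesgue measure of $E$, $\chi_E$ for its characteristic function, $u_E$ for the mean of $u$ on $E$, and $a\wedge b=\min\{a,b\}$. We set
\[
D^\xi_\e u(x):=\frac{u(x+\e\xi)-u(x)}\e,\qquad A_\e(\xi):=\{x\in A:\ x+\e\xi\in A\}.
\]
Constraints on Lebesgue functions are meant almost everywhere. We use the conventions $0\cdot\infty=0$ and $\min\emptyset=+\infty$. All $\Gamma$-limits are taken in the strong $L^p$ topology, and we use freely the compactness and Urysohn properties of $\Gamma$-convergence \cite{DM}. The letters $c,C$ denote positive constants that may change from line to line. Numbered results of \cite{AGL} refer to its arXiv version.

\section{Setting of the problem and main results}

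Let $f:\rr^d\times\rr^m\to[0,+\infty)$ be a Borel function. We always assume:
\begin{itemize}
\item[({\bf G})] {\bf (growth)} there are $c_0,r_0>0$ and a Borel function $M$ with $\int_{\rr^d}M(\xi)(1+|\xi|^p)\,d\xi<\infty$ such that
\[
f(\xi,z)\le M(\xi)(1+|z|^p),\qquad f(\xi,z)\ge c_0|z|^p-1/c_0\quad\text{if }|\xi|\le r_0;
\]
\item[({\bf L})] {\bf ($p$-Lipschitz continuity)} $|f(\xi,z)-f(\xi,z')|\le CM(\xi)(1+|z|+|z'|)^{p-1}|z-z'|$.
\end{itemize}
Enlarging $M$, we may suppose that $M\ge\chi_{B_{r_0}}$. For $A$ open we set
\[
\F_\e(u,A):=\int_{\rr^d}\int_{A_\e(\xi)}f(\xi,D^\xi_\e u)\,dx\,d\xi,\qquad
G_\e(u,A):=\int_{B_{r_0}}\int_{A_\e(\xi)}|D^\xi_\e u|^p\,dx\,d\xi .
\]
The unconstrained limit is given by \cite[Theorem 6.1]{AABPT}.

\begin{theorem}\label{th:hom}
For every bounded open Lipschitz set $A$, the functionals $\F_\e(\cdot,A)$ $\Gamma$-converge as $\e\to0$ to the functional equal to $\int_Af_{hom}(\nabla u)\,dx$ on $W^{1,p}(A;\rr^m)$ and to $+\infty$ elsewhere. The density $f_{hom}$ depends only on $f$. It is continuous and quasiconvex, and $0\le f_{hom}(S)\le C(1+|S|^p)$.
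\end{theorem}

\subsection*{Arbitrary perforations}

Let $\e_j\to0^+$ and let $P_j\subset\Omega$ be measurable sets. We write $\F_j:=\F_{\e_j}(\cdot,\Omega)$, denote its $\Gamma$-limit by $F_0$, and define on $L^p(\Omega;\rr^m)$
\[
F_j(u):=\begin{cases}\F_j(u)&\text{if }u=0\text{ on }P_j,\\+\infty&\text{otherwise.}\end{cases}
\]
We assume throughout that
\begin{itemize}
\item[({\bf Z})] either $f(\cdot,0)=0$, or $|P_j|\to0$.
\end{itemize}
Let $\omega$ be the finite measure $M(\xi)\,dx\,d\xi$ on $\Omega\times\rr^d$, and let $\|\cdot\|_\omega$ be the norm of $L^p(\omega)$. Set $D_ju(x,\xi):=D^\xi_{\e_j}u(x)$ if $x\in\Omega_{\e_j}(\xi)$ and $D_ju(x,\xi):=0$ otherwise. A sequence $(c_j)$, possibly defined only along a subsequence, is a {\em screening sequence} for $u\in W^{1,p}(\Omega;\rr^m)$ if
\[
c_j=-u\text{ on }P_j,\qquad c_j\to0\text{ in }L^p(\Omega;\rr^m),\qquad \sup_j\|D_jc_j\|_\omega<\infty,\qquad D_jc_j\to0\text{ in }\omega\text{-measure}.
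\]
The last two conditions imply that $D_jc_j\to0$ in $L^1(\omega)$. We denote by $\tilde u$ the quasicontinuous representative of $u$ on $\Ob$ (see Section \ref{sec:prel}).

\begin{theorem}[Arbitrary perforations]\label{th:A}
Assume {\rm({\bf G})}, {\rm({\bf L})} and {\rm({\bf Z})}. There exist a subsequence, a Borel measure $\mu$ on $\Ob$ with values in $[0,+\infty]$ that vanishes on sets of zero $p$-capacity, and a Borel function $g$ on $\Ob\times\rr^m$ with
\begin{equation}\label{gprop}
c|z|^p\le g(x,z)\le C|z|^p,\qquad |g(x,z)-g(x,z')|\le C(|z|+|z'|)^{p-1}|z-z'|,
\end{equation}
such that along this subsequence
\[
\Gamma\text{-}\lim_jF_j(u)=\begin{cases}\displaystyle\int_\Omega f_{hom}(\nabla u)\,dx+\int_{\Ob}g(x,\tilde u)\,d\mu&\text{if }u\in W^{1,p}(\Omega;\rr^m),\\+\infty&\text{otherwise.}\end{cases}
\]
Moreover, for every $u\in W^{1,p}(\Omega;\rr^m)$,
\begin{equation}\label{formula}
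\int_{\Ob}g(x,\tilde u)\,d\mu=\min\Big\{\liminf_j\big(\F_j(c_j)-\F_j(0)\big):\ (c_j)\text{ is a screening sequence for }u\Big\}.
\end{equation}
\end{theorem}

\begin{remark}
Assumption ({\bf Z}) cannot be dropped. Take $m=1$, $f(\xi,z)=\chi_{B_1}(\xi)\,\big||z|-1\big|^p$ and $P_j=\Omega$. The $\Gamma$-limit at $u=0$ is $|\Omega||B_1|$. On the other hand $F_0(0)\le\frac12|\Omega||B_1|$, as one sees by testing with $\e_j\chi_{E_j}$, where $E_j$ is a laminate of volume fraction $\frac12$ and period $o(\e_j)$.
\end{remark}

\subsection*{Periodic and random balls}

Let $(y_i)$ be a locally finite family of distinct points of $\rr^d$ with marks $\rho_i>0$, and let $\ell_i:=\min_{k\ne i}|y_k-y_i|$. For $q\ge0$ we consider the following condition.
\begin{itemize}
\item[({\bf E}$_q$)] There is a nonzero measure $\pi$ on $(0,\infty)^2$ with $\int(1+\rho^q)\,d\pi(\rho,\ell)<\infty$ such that
\[
\lim_{\delta\to0}\ \delta^d\sum_{\delta y_i\in A}\phi(\rho_i,\ell_i)=|A|\int\phi\,d\pi
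\]
for every cube $A$ and every continuous $\phi$ with $|\phi(\rho,\ell)|\le C(1+\rho^q)$.
\end{itemize}
By approximation, the same limit then holds for bounded sets $A$ with $|\partial A|=0$ and for functions $\phi$ that are only continuous $\pi$-a.e. The lattice $\ZZ^d$ with $\rho_i=1$ satisfies ({\bf E}$_q$) for every $q$, and $\pi$ is the Dirac mass at $(1,1)$. By the ergodic theorem \cite[Section 12.2]{DVJ}, ({\bf E}$_q$) also holds for almost every realization of a simple stationary ergodic marked point process of finite positive intensity whose marks have finite $q$-th moment. No mixing or minimal distance is required.

Fix a bounded set $\Omega'\supset\Omega$. Let $\delta_j\to0^+$ and $0<r_j=o(\delta_j)$, and set
\begin{equation}\label{balls}
P_j:=\Omega\cap\bigcup_{\delta_jy_i\in\Omega'}B_{r_j\rho_i}(\delta_jy_i).
\end{equation}
For the lattice and $\Omega'\supset\supset\Omega$ these are the perforations of \cite{AGL}. We define
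\[
\alpha_j:=\frac{\e_j}{r_j},\qquad\gamma_j:=\frac{r_j^d}{\e_j^p\delta_j^d},\qquad
\lambda_j:=\begin{cases}\delta_j^{-d}r_j^{d-p}&\text{if }p<d,\\ \delta_j^{-d}\,|\log\max\{r_j,\e_j\}|^{1-d}&\text{if }p=d,\\+\infty&\text{if }p>d.\end{cases}
\]
We suppose that these have limits $\alpha,\gamma,\lambda\in[0,+\infty]$, which is always true along a subsequence. In place of homogeneity we assume, as proposed in \cite{AGL}:
\begin{itemize}
\item[({\bf H}$_\infty$)] the limit $f^\infty(\xi,z):=\lim_{t\to+\infty}t^{-p}f(\xi,tz)$ exists for all $\xi$ and $z$.
\end{itemize}
The function $f^\infty$ is $p$-homogeneous in $z$ and satisfies ({\bf G}) and ({\bf L}) without the additive constants. Its homogenized density $(f^\infty)_{hom}(S)$ is $p$-homogeneous and comparable to $|S|^p$ \cite[Remark 3.3]{AGL}.

Let $\E_\e(v,A)$ be the functional $\F_\e(v,A)$ with $f^\infty$ in place of $f$, and let $\E_\e(v):=\E_\e(v,\rr^d)$. Let $\E_0(v):=\int_{\rr^d}(f^\infty)_{hom}(\nabla v)\,dx$ if $v\in W^{1,p}(\rr^d;\rr^m)$, and $\E_0(v):=+\infty$ otherwise. For $\e\ge0$ and $0<s<R<\infty$ we set
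\[
\CAP_\e(s,R;z):=\inf\{\E_\e(v):\ v\in L^p(\rr^d;\rr^m),\ v=-z\text{ on }B_s,\ v=0\text{ outside }B_R\}.
\]
The limit is described by three densities:
\begin{align*}
\varphi_a(z)&:=\lim_{R\to\infty}\CAP_a(1,R;z)&&(p<d,\ 0\le a<\infty),\\
\flog(z)&:=\lim_{R\to\infty}(\log R)^{d-1}\CAP_0(1,R;z)&&(p=d),\\
\fv(z)&:=|B_1|\int_{\rr^d}\big(f^\infty(\xi,z)+f^\infty(\xi,-z)\big)\,d\xi .
\end{align*}
Here $\varphi_0$ and $\varphi_a$, $a>0$, are the local and nonlocal densities of \cite{AGL} for the integrand $f^\infty$, and $\flog$ is the density of \cite{Si,BF}.

\begin{theorem}[All scaling regimes]\label{th:B}
Let $P_j$ be given by \eqref{balls}, and assume {\rm({\bf G})}, {\rm({\bf L})}, {\rm({\bf Z})} and {\rm({\bf H}$_\infty$)}. Define $q$ and $\kappa$ as follows.
\begin{itemize}
\item[\rm(i)] If $p<d$ and $\alpha<\infty$, let $q=d-p$ and $\kappa(\rho,z)=\lambda\rho^{d-p}\varphi_{\alpha/\rho}(z)$.
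\item[\rm(ii)] If $p<d$ and $\alpha=\infty$, or if $p\ge d$ and $\lambda=\infty$, let $q=d$ and $\kappa(\rho,z)=\gamma\rho^d\fv(z)$.
\item[\rm(iii)] If $p=d$ and $\lambda<\infty$, let $q>0$ be arbitrary and
\[
\kappa(\rho,z)=\min_{z'\in\rr^m}\big\{\gamma\rho^d\fv(z')+\lambda\flog(z-z')\big\}.
\]
\end{itemize}
Assume {\rm({\bf E}$_q$)} and set $\varphi(z):=\int\kappa(\rho,z)\,d\pi(\rho,\ell)$. Then
\[
\Gamma\text{-}\lim_jF_j(u)=\begin{cases}\displaystyle\int_\Omega f_{hom}(\nabla u)\,dx+\int_\Omega\varphi(u)\,dx&\text{if }u\in W^{1,p}(\Omega;\rr^m),\\+\infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{remark}\label{rem:B}
The strange term vanishes if $\lambda\wedge\gamma=0$ and forces $u=0$ if $\lambda\wedge\gamma=\infty$. Otherwise it is comparable to $\int_\Omega|u|^p\,dx$. Assumption ({\bf Z}) is automatic for the lattice, and also whenever $\lambda\wedge\gamma<\infty$, because then $|P_j|\to0$.

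The moments in (i) and (ii) are optimal. If $\lambda\wedge\gamma>0$, ({\bf E}$_0$) holds and $\int\rho^q\,d\pi=\infty$, then the lower $\Gamma$-limit is $+\infty$ at every $u\ne0$. These facts are checked in Section \ref{sec:B}.

Theorems 3.5 and 3.6 of \cite{AGL} are case (i) for the lattice and $f=f^\infty$, with $\lambda=\beta^{d-p}$ in their notation. Theorem 8.1 of \cite{AGL} corresponds to $\gamma=0$ in case (ii).
\end{remark}

\section{Preliminary results}\label{sec:prel}

\noindent{\bf Capacity}
\medskip

\noindent We refer to \cite{EG,HKM} for the following facts. Let $\capp(E)$ be the infimum of $\|\psi\|^p_{W^{1,p}(\rr^d)}$ over all $\psi$ with $0\le\psi\le1$ and $\psi=1$ in a neighbourhood of $E$. We write q.e.\ for ``outside a set of zero capacity''. A function on $\Ob$ is quasicontinuous if it becomes continuous after removing an open set of arbitrarily small capacity.

Since $\Omega$ is Lipschitz, every $u\in W^{1,p}(\Omega)$ has a Borel quasicontinuous representative $\tilde u$ on $\Ob$, given q.e.\ by $\tilde u(x)=\lim_{s\to0}u_{\Omega\cap B_s(x)}$. Inequalities that hold a.e.\ in $\Omega$ hold q.e.\ in $\Ob$ for these representatives. Strong convergence in $W^{1,p}(\Omega)$ implies q.e.\ convergence along a subsequence.

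We also set
\[
\cp(s,R):=\Big(\int_s^Rt^{\frac{1-d}{p-1}}\,dt\Big)^{1-p}.
\]
Up to a dimensional factor, this is $\int|\nabla\psi|^p\,dx$, where $\psi$ is the capacitary potential of $B_s$ in $B_R$.

\medskip
\noindent{\bf Convolution-type energies}
\medskip

\noindent The next statement collects results of \cite{AABPT}, in the form recalled in \cite[Section 4]{AGL}.

\begin{proposition}\label{pr:known}
For $E\subset\rr^d$ open, $v\in L^p(\rr^d;\rr^m)$, $\xi\in\rr^d$ and $\e>0$,
\begin{equation}\label{long}
\int_E|D^\xi_\e v|^p\,dx\le C(1+|\xi|^p)\,G_\e\big(v,E+B_{\e(r_0+|\xi|)}\big).
\end{equation}
Let $A$ be a bounded open Lipschitz set. If $\e$ is small enough, then for all $\xi$ and $v$
\begin{equation}\label{longA}
\int_{A_\e(\xi)}|D^\xi_\e v|^p\,dx\le C(A)(1+|\xi|^p)\big(G_\e(v,A)+\|v\|^p_{L^p(A)}\big).
\end{equation}
If $A$ is connected and $\e/t$ is small enough, then
\begin{equation}\label{PW}
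\int_{tA}|v-v_{tA}|^p\,dx\le C(A)\,t^p\,G_\e(v,tA).
\end{equation}
Finally, if $\e_j\to0$ and $\|v_j\|_{L^p(A)}+G_{\e_j}(v_j,A)$ is bounded, then $(v_j)$ is relatively compact in $L^p(A;\rr^m)$.
\end{proposition}

We fix $T_0\ge r_0$ such that \eqref{PW} holds for $t\ge T_0\e$ when $A$ is one of $B_2$, $B_2\setminus\overline B_{1/2}$, $B_8\setminus\overline B_1$.

\begin{lemma}\label{le:chain}
If $s\ge T_0\e$, $R\ge4s$ and $v\in L^p(B_R;\rr^m)$, then
\[
s^{-d}\int_{B_s}|v|^p\,dx\le CR^{-d}\int_{B_R}|v|^p\,dx+\frac{C}{\cp(s,R)}\,G_\e(v,B_R).
\]
\end{lemma}

\begin{proof}
Let $2^{n+1}s\le R<2^{n+2}s$. Set $A_0=B_{2s}$ and $A_k=2^ks(B_2\setminus\overline B_{1/2})$ for $1\le k\le n$. Consecutive sets overlap in a fixed proportion of their measure. Comparing their means by \eqref{PW}, we get
\[
\Big(s^{-d}\int_{B_s}|v|^p\,dx\Big)^{1/p}\le C|v_{A_n}|+C\sum_{k=0}^n(2^ks)^{1-d/p}\,G_\e(v,A_k)^{1/p}.
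\]
We conclude by H\"older's inequality, since $\sum_kG_\e(v,A_k)\le2G_\e(v,B_R)$ and
$\sum_k(2^ks)^{\frac{p-d}{p-1}}\le C\int_s^Rt^{\frac{1-d}{p-1}}\,dt$.
\end{proof}

By extension and density of smooth functions, every $u\in W^{1,p}(\Omega;\rr^m)$ satisfies
\begin{equation}\label{sob}
\|D_ju\|_\omega\le C\|u\|_{W^{1,p}(\Omega)},\qquad D_ju\to\nabla u(x)\xi\quad\text{in }L^p(\omega).
\end{equation}
In particular $|D_ju|^p$ is equi-integrable. We have $D_j(\phi c)=\phi(x)D_jc+c(x+\e_j\xi)D_j\phi$. Hence, if $c_j\to0$ in $L^p$, then
\begin{equation}\label{leib}
\|D_j(\phi c_j)-\phi D_jc_j\|_\omega\to0,
\end{equation}
provided that either $\phi$ is Lipschitz, or $\phi\in W^{1,p}\cap L^\infty$ and $(c_j)$ is bounded in $L^\infty$.

Set $\hat f(\xi,z):=f(\xi,z)-f(\xi,0)$ and $H(V):=\int_{\Omega\times\rr^d}\hat f(\xi,V(x,\xi))\,dx\,d\xi$, so that
\[
\F_j(u)=\F_j(0)+H(D_ju).
\]
By ({\bf L}), the map $V\mapsto\hat f(\xi,V)$ is Lipschitz from bounded subsets of $L^p(\omega)$ to $L^1(\Omega\times\rr^d)$. Moreover, ({\bf L}) gives, for $a,b\in\rr^m$ and $t\in[0,1]$,
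\begin{align}
|\hat f(\xi,a+b)-\hat f(\xi,a)-\hat f(\xi,b)|&\le CM(\xi)(1+|a|+|b|)^{p-1}(|a|\wedge|b|),\label{add}\\
f(\xi,ta+(1-t)b)-tf(\xi,a)-(1-t)f(\xi,b)&\le CM(\xi)\,t(1-t)(1+|a|+|b|)^{p-1}|a-b|.\label{interp}
\end{align}
For $f^\infty$ these hold with $|a|+|b|$ in place of $1+|a|+|b|$.

\section{A decoupling theorem}

In this section we separate the effect of the holes from the oscillations that produce $f_{hom}$. For $t>0$ define maps of $\rr^m$ into itself by
\[
\Theta_t(z):=\big(1\wedge(2-|z|/t)^+\big)z,\qquad\Lambda_t(z):=z-\Theta_t(z).
\]
The map $\Theta_t$ is odd, $2$-Lipschitz and bounded by $t$. It is the identity for $|z|\le t$ and vanishes for $|z|\ge2t$.

\begin{lemma}\label{le:split}
For every $t_0>0$ and $z,z'\in\rr^m$,
\[
\sum_{t\in\{2^kt_0:\,k\in\ZZ\}}\Big(|\Theta_t(z)-\Theta_t(z')|\wedge|\Lambda_t(z)-\Lambda_t(z')|\Big)^p\le C(p)\,|z-z'|^p .
\]
\end{lemma}

\begin{proof}
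Let $|z|\le|z'|$. A term can be nonzero only if $|z|/2<t<|z'|$, and it is at most $(2t\wedge2|z-z'|)^p$. If $|z'|\le2|z|$, there are at most two such terms. Otherwise $|z'|\le2|z-z'|$, and the sum is at most $\sum_{t<|z'|}(2t)^p\le C|z'|^p$.
\end{proof}

The next lemma shows that oscillations of amplitude of order $\e_j$ suffice to approach $F_0$.

\begin{lemma}\label{le:small}
For every $u\in W^{1,p}(\Omega;\rr^m)$ and $\eta>0$ there are a constant $K$ and functions $a_j$ such that
\[
|a_j|\le K\e_j,\qquad\limsup_j\F_j(u+a_j)\le F_0(u)+\eta .
\]
If $f(\cdot,0)=0$, we can also require that $a_j=0$ on $\{\nabla u=0\}$.
\end{lemma}

\begin{proof}
We first claim that for every matrix $S$ and every $\eta>0$ there is a bounded periodic function $\phi$ such that the periodic function
\begin{equation}\label{cell}
y\mapsto\int_{\rr^d}f\big(\xi,S\xi+\phi(y+\xi)-\phi(y)\big)\,d\xi
\end{equation}
has mean at most $f_{hom}(S)+\eta$.

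To prove this, we use the above notation with the open unit cube $Y$ in place of $\Omega$. Take $b_j\to0$ in $L^p(Y;\rr^m)$ with $\F_j(Sx+b_j)\to f_{hom}(S)$. By ({\bf G}) and \eqref{longA}, along a subsequence the functions $\int M(\xi)(1+|S\xi|^p+|D_jb_j|^p)\,d\xi$ converge weakly$^*$ to a finite measure $\sigma$ on $\overline Y$. Choose a compact set $Y'\subset Y$ with $|Y\setminus Y'|<\eta$. Then choose $\zeta\in C_c^\infty(Y;[0,1])$ with $\zeta=1$ on $Y'$ and $\int\zeta(1-\zeta)\,d\sigma<\eta$. By \eqref{leib}, \eqref{interp} and $f\ge0$,
\[
\limsup_j\F_j(Sx+\zeta b_j)\le f_{hom}(S)+C(S)\eta .
\]
Extend $\zeta$ and $b_j$ periodically. If $x\in Y$ and $x+\e_j\xi\notin Y$, then $\zeta\le C(\zeta)\e_j|\xi|$ at both points. Therefore
\[
|D^\xi_{\e_j}(\zeta b_j)(x)|\le C(\zeta)|\xi|\big(|b_j(x)|+|b_j(x+\e_j\xi)|\big),
\]
and the total energy of such pairs tends to $0$. For a fixed large $j$, the choice $\phi(y)=\e_j^{-1}(\zeta b_j)(\e_jy)$ thus makes the mean of \eqref{cell} at most $f_{hom}(S)+C(S)\eta$. This mean is continuous under $L^p$ convergence of $\phi$ on a period, so we may take $\phi$ bounded. Since $\eta$ is arbitrary, the claim follows. If $f(\cdot,0)=0$ and $S=0$, we take $\phi=0$.

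We return to $\Omega$. Let $\Sigma=\sum_kS_k\chi_{E_k}$, where $(E_k)$ is a finite measurable partition of $\Omega$. Suppose that $\|\nabla u-\Sigma\|_{L^p}\le1$ and that $\Sigma=0$ on $\{\nabla u=0\}$. Let $\phi_k$ be given by the claim for $S_k$, and set
\begin{align*}
a_j(x)&:=\sum_k\chi_{E_k}(x)\,\e_j\phi_k(x/\e_j),\\
W_j(x,\xi)&:=\sum_k\chi_{E_k}(x)\big(S_k\xi+\phi_k(x/\e_j+\xi)-\phi_k(x/\e_j)\big).
\end{align*}
The $\phi_k$ are bounded, and $\omega(\{x\in E_k,\ x+\e_j\xi\notin E_k\})\to0$ by continuity of translations. Hence \eqref{sob} gives
\[
\limsup_j\|D_j(u+a_j)-W_j\|_\omega\le C\|\nabla u-\Sigma\|_{L^p}.
\]
The number $l:=\limsup_j\F_j(u+a_j)$ is finite, and $\limsup_j\|D_j(u+a_j)\|^p_\omega\le C(u)(1+l)$ by \eqref{longA}. Using ({\bf L}), and the Riemann--Lebesgue lemma for the functions \eqref{cell}, we obtain
\[
l\le\int_\Omega f_{hom}(\Sigma)\,dx+\eta|\Omega|+C(u)(1+l)\|\nabla u-\Sigma\|_{L^p}.
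\]
Taking $\Sigma$ close to $\nabla u$ and renaming $\eta$ concludes the proof.
\end{proof}

\begin{theorem}[Decoupling]\label{th:dec}
Suppose that $F_j$ $\Gamma$-converges to $F$, and set $\Phi:=F-F_0\ge0$ on $W^{1,p}(\Omega;\rr^m)$.
\begin{itemize}
\item[\rm(a)] Every screening sequence $(c_j)$ for $u$ satisfies $\Phi(u)\le\liminf_jH(D_jc_j)$.
\item[\rm(b)] If $\Phi(u)<\infty$, there is a screening sequence for $u$, defined for all $j$, with $H(D_jc_j)\to\Phi(u)$.
\end{itemize}
\end{theorem}

We call a screening sequence {\em optimal} if $H(D_jc_j)\to\Phi(u)$.

\begin{proof}
Note first that if $V_j\to0$ in $\omega$-measure and $|W_j|^p$ is equi-integrable, then
\begin{equation}\label{vit}
\big\||V_j|\wedge|W_j|\big\|_\omega\to0 .
\end{equation}

(a) Let $a_j$ be given by Lemma \ref{le:small}. We claim that $|P_j\cap\{a_j\ne0\}|\to0$. This is clear if $|P_j|\to0$. If $f(\cdot,0)=0$, then $a_j=0$ a.e.\ on $\{u=0\}$, and for every $t>0$
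\[
P_j\cap\{u\ne0\}\subset\{0<|u|<t\}\cup\{|c_j|\ge t\},
\]
so the claim holds again. Since $|a_j|\le K\e_j$, it follows that $\|D_j(\chi_{P_j}a_j)\|_\omega\to0$.

The functions $u_j:=u+a_j-\chi_{P_j}a_j+c_j$ vanish on $P_j$ and converge to $u$. Since $|D_j(u+a_j)|^p$ is equi-integrable, \eqref{add} and \eqref{vit} give
\begin{equation}\label{sum}
\F_j(u_j)=\F_j(u+a_j)+H(D_jc_j)+o(1).
\end{equation}
Hence $F(u)\le F_0(u)+\eta+\liminf_jH(D_jc_j)$, and $\eta$ is arbitrary.

(b) Let $u_j\to u$ with $u_j=0$ on $P_j$ and $\F_j(u_j)\to F(u)$. Set $z_j:=u_j-u$ and $s_j:=\|z_j\|_{L^p}+1/j$. By \eqref{longA} and \eqref{sob}, $\|D_jz_j\|_\omega$ is bounded. The number of powers of $2$ in $[s_j^{1/2},s_j^{1/4}]$ tends to infinity. By Lemma \ref{le:split}, we can choose one of them, $t_j$, so that
\begin{equation}\label{disj}
\big\||D_j\Theta_{t_j}(z_j)|\wedge|D_j\Lambda_{t_j}(z_j)|\big\|_\omega\to0 .
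\end{equation}
The set $\{\Lambda_{t_j}(z_j)\ne0\}$ has measure at most $(s_j/t_j)^p\to0$. So $D_j\Lambda_{t_j}(z_j)\to0$ in $\omega$-measure. Moreover $\Theta_{t_j}(u)\to0$ in $W^{1,p}$, because $|\nabla\Theta_{t_j}(u)|\le2|\nabla u|\chi_{\{0<|u|<2t_j\}}$. Define
\[
c_j:=\Lambda_{t_j}(z_j)-\Theta_{t_j}(u),\qquad a_j:=\Theta_{t_j}(z_j)+\Theta_{t_j}(u),
\]
so that $u_j=u+a_j+c_j$ and $a_j\to0$ uniformly. On $P_j$ we have $z_j=-u$, hence $c_j=-u$. Thus $(c_j)$ is a screening sequence for $u$.

By \eqref{sob}, \eqref{vit} and \eqref{disj}, $\||D_j(u+a_j)|\wedge|D_jc_j|\|_\omega\to0$. So \eqref{sum} holds again. Since $\liminf_j\F_j(u+a_j)\ge F_0(u)$, we get $\limsup_jH(D_jc_j)\le\Phi(u)$. The opposite inequality is (a).
\end{proof}

\section{Supporting results}

The first two subsections prepare the proof of Theorem \ref{th:A}, and the others that of Theorem \ref{th:B}.

\subsection{Energy measures of screening sequences}

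Suppose that $F_j$ $\Gamma$-converges. For a screening sequence $(c_j)$ we set
\[
h_j[c_j](x):=\int_{\rr^d}\hat f(\xi,D_jc_j)\,d\xi,\qquad e_j[c_j](x):=\int_{\rr^d}M(\xi)|D_jc_j|^p\,d\xi .
\]
Along a subsequence, these functions converge weakly$^*$ to measures $\nu$ and $\sigma$ on $\Ob$. We then say that $(c_j)$ {\em generates} $(\nu,\sigma)$.

\begin{lemma}\label{le:meas}
Let $(c_j)$ and $(c_j')$ be screening sequences for $u$ that generate $(\nu,\sigma)$ and $(\nu',\sigma')$ along the same subsequence. Then $c\sigma\le\nu\le C\sigma$. If $(c_j)$ is optimal, then $\nu\le\nu'$.
\end{lemma}

\begin{proof}
Using ({\bf L}) for $|z|\le1$ and ({\bf G}) for $|z|\ge1$, we have
\[
c_0\chi_{B_{r_0}}(\xi)|z|^p-CM(\xi)|z|\le\hat f(\xi,z)\le CM(\xi)(|z|+|z|^p).
\]
Since $D_jc_j\to0$ in $L^1(\omega)$, the upper bound gives $\nu\le C\sigma$. For Lipschitz $\phi\ge0$, \eqref{longA}, \eqref{leib} and the lower bound give
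\[
\int\phi^p\,d\sigma=\lim_j\|D_j(\phi c_j)\|_\omega^p\le C\liminf_jG_{\e_j}(\phi c_j,\Omega)\le C\int\phi^p\,d\nu .
\]
Now let $(c_j)$ be optimal and let $\psi$ be Lipschitz with $0\le\psi\le1$. Then $\psi c_j'+(1-\psi)c_j$ is a screening sequence for $u$. By Theorem \ref{th:dec}, \eqref{leib} and \eqref{interp},
\[
\nu(\Ob)=\Phi(u)\le\int\psi\,d\nu'+\int(1-\psi)\,d\nu+C\int\psi(1-\psi)\,d(\sigma+\sigma').
\]
Letting $\psi$ decrease to $\chi_K$ gives $\nu(K)\le\nu'(K)$ for every compact $K\subset\Ob$.
\end{proof}

\subsection{The capacitary measure}

Consider the scalar model integrand $M(\xi)|z|^p$ with the same sets $P_j$. It satisfies ({\bf G}), ({\bf L}) and ({\bf Z}), and for it $h_j=e_j$. Pass to a subsequence along which the corresponding constrained functionals $\Gamma$-converge. Let $\Psi:W^{1,p}(\Omega)\to[0,+\infty]$ be the extra term given by Theorem \ref{th:dec}.

\begin{proposition}\label{pr:mu}
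There are $w\in W^{1,p}(\Omega)$, with $0\le w\le1$ and $\Psi(w)<\infty$, and a Borel measure $\mu$ on $\Ob$ vanishing on sets of zero capacity, such that
\[
\Psi(u)=\int_{\Ob}|\tilde u|^p\,d\mu\qquad\text{for all }u\in W^{1,p}(\Omega).
\]
The measure $\mu$ is $\sigma$-finite on $U:=\{\tilde w>0\}$. If $\Psi(u)<\infty$, then $\tilde u=0$ q.e.\ on $\Ob\setminus U$.
\end{proposition}

\begin{proof}
{\bf Step 1: properties of $\Psi$.} The functional $\Psi$ is lower semicontinuous for the strong topology of $W^{1,p}$, being a $\Gamma$-limit minus a continuous functional. By Theorem \ref{th:dec}, $\Psi^{1/p}$ is subadditive and absolutely homogeneous. If $S$ is $1$-Lipschitz and $S(0)=0$, then $\Psi(S(u))\le\Psi(u)$, as we see by replacing $c_j$ with $-S(-c_j)$.

Let $u$ be bounded with $\Psi(u)<\infty$. By truncation, $u$ has an optimal sequence $(c_j)$ that is bounded in $L^\infty$. By \eqref{leib},
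\begin{equation}\label{mult}
\Psi(\phi u)\le\liminf_j\int_\Omega|\phi|^pe_j[c_j]\,dx\qquad\text{for all }\phi\in W^{1,p}\cap L^\infty.
\end{equation}
Suppose that $e_j[c_j]$ converges weakly$^*$ to $\sigma$ along a subsequence. We claim that $\sigma$ vanishes on sets of zero capacity, and that along this subsequence
\begin{equation}\label{qc}
\int_\Omega\phi\,e_j[c_j]\,dx\to\int_{\Ob}\phi\,d\sigma\qquad\text{for all bounded Borel quasicontinuous }\phi .
\end{equation}
Let $O_n$ be open sets with $\capp(O_n)\to0$. Take $\psi_n\to0$ in $W^{1,p}$ with $\chi_{O_n}\le\psi_n\le1$. Then $(1-\psi_n)u\to u$ in $W^{1,p}$, while \eqref{mult} gives
\[
\Psi((1-\psi_n)u)\le\Psi(u)-\limsup_j\int_{O_n\cap\Omega}e_j[c_j]\,dx .
\]
By lower semicontinuity the last term tends to $0$ as $n\to\infty$. Hence also $\sigma(O_n\cap\Ob)\to0$. This proves the first assertion. It also proves \eqref{qc}, because outside suitable sets $O_n$ the function $\phi$ agrees with a continuous function having the same bound.

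\smallskip
{\bf Step 2: definition of $w$ and $\mu$.} Let $(v_n)$ be a $W^{1,p}$-dense sequence in $\{\Psi<\infty\}$. Set $w:=\sum_nk_n(|v_n|\wedge1)$. By Step 1, if the numbers $k_n>0$ are small enough, the series converges in $W^{1,p}$, $w\le1$ and $\Psi(w)<\infty$. Each $\tilde v_n$ vanishes q.e.\ on $\Ob\setminus U$. By density, so does $\tilde u$ whenever $\Psi(u)<\infty$.

Take an optimal sequence $(c_j)$ for $w$ that is bounded in $L^\infty$, and a subsequence along which $e_j[c_j]$ converges weakly$^*$ to a measure $\sigma_w$. Define
\[
\mu(B):=\int_{B\cap U}\tilde w^{-p}\,d\sigma_w\quad\text{if }\capp(B\setminus U)=0,\qquad\mu(B):=+\infty\quad\text{otherwise}.
\]
We claim that
\begin{equation}\label{phiw}
\Psi(\phi w)=\int_{\Ob}|\tilde\phi|^p\,d\sigma_w\qquad\text{for all }\phi\in W^{1,p}\cap L^\infty .
\end{equation}
The inequality $\le$ follows from \eqref{mult} and \eqref{qc}. For the converse, suppose first that $\phi\ge\eta>0$. Let $(c_j')$ be an optimal sequence for $\phi w$, bounded in $L^\infty$, with $e_j[c_j']$ converging to $\sigma'$ along a further subsequence. Then $c_j'/\phi$ is a screening sequence for $w$. By \eqref{leib} and \eqref{qc}, its energy measure is $\tilde\phi^{-p}\sigma'$. Lemma \ref{le:meas} gives $\sigma_w\le\tilde\phi^{-p}\sigma'$, so that $\int\tilde\phi^p\,d\sigma_w\le\sigma'(\Ob)=\Psi(\phi w)$. For general $\phi$ we let $\eta\to0$ in
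\[
\Psi(\phi w)^{1/p}\ge\Psi(|\phi|w)^{1/p}\ge\Psi((|\phi|+\eta)w)^{1/p}-\eta\Psi(w)^{1/p}.
\]

{\bf Step 3: conclusion.} Let $u\in W^{1,p}(\Omega)$. If $\{\tilde u\ne0\}\setminus U$ has positive capacity, then both $\Psi(u)$ and $\int|\tilde u|^p\,d\mu$ are infinite. Suppose that this set has zero capacity, and let $S_n(t):={\rm sign}(t)\,\big(n\wedge(|t|-1/n)^+\big)$.

Choose an open set $O_n\supset\{\tilde u\ne0\}\setminus U$ such that $\tilde u$ and $\tilde w$ are continuous on $\Ob\setminus O_n$. Taking its capacity small enough, we find $\psi_n\in W^{1,p}$ with $\chi_{O_n}\le\psi_n\le1$ and $\|\psi_nS_n(u)\|_{W^{1,p}}\le1/n$. Set $u_n:=(1-\psi_n)S_n(u)$. Then $u_n\to u$ in $W^{1,p}$ and $|u_n|\le|u|$. Also $\Psi(u_n)\le\Psi(u)$ by Step 1.

On the compact set $\{|\tilde u|\ge1/n\}\setminus O_n$ we have $\tilde w\ge t_n$ for some $t_n>0$. Hence $u_n=\phi_nw$, where $\phi_n:=u_n/\max\{w,t_n\}\in W^{1,p}\cap L^\infty$ and $\tilde\phi_n=0$ q.e.\ outside $U$. By \eqref{phiw}, $\Psi(u_n)=\int|\tilde u_n|^p\,d\mu$. The left side tends to $\Psi(u)$ by lower semicontinuity. Along a subsequence, the right side tends to $\int|\tilde u|^p\,d\mu$ by Fatou's lemma and $|\tilde u_n|\le|\tilde u|$.
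\end{proof}

\subsection{A joining lemma and a volume estimate}

For the rest of this section we assume ({\bf H}$_\infty$). Let $\E^T_\e$ be the functional $\E_\e$ with $\xi$ restricted to $B_T$, and set
\[
[v]_\e^p:=\int_{\rr^d}\int_{\rr^d}M(\xi)|D^\xi_\e v|^p\,dx\,d\xi .
\]
By \eqref{long}, for $v\in L^p(\rr^d;\rr^m)$ the quantities $\E_\e(v)$, $[v]_\e^p$ and $G_\e(v,\rr^d)$ are comparable, uniformly in $\e$. By \eqref{long} and ({\bf L}) we also have, for $T\ge r_0$,
\begin{equation}\label{tail}
\E_\e(v)\le(1+\vartheta_T)\,\E^T_\e(v),\qquad\big|\E_\e(v)^{1/p}-\E_\e(v')^{1/p}\big|\le C[v-v']_\e ,
\end{equation}
where $\vartheta_T:=C\int_{|\xi|\ge T}M(\xi)(1+|\xi|^p)\,d\xi\to0$ as $T\to\infty$. Finally, \eqref{long} with $|\xi|=2R/\e$ gives
\begin{equation}\label{poinc}
\|v\|^p_{L^p}\le CR^p\,\E_\e(v)\qquad\text{if }v=0\text{ outside }B_R\text{ and }\e\le R .
\end{equation}

The following is a one-hole version of \cite[Lemma 3.1]{AB} and \cite[Lemma 6.1]{AGL}.

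\begin{lemma}\label{le:join}
Let $T\ge T_0$, $N\in\NN$, $s\ge T\e$, $8^Ns\le R\le\infty$ and $v\in L^p(B_R;\rr^m)$. There are $b\in\rr^m$ and a function $v^{\rm in}$, equal to $v-b$ on $B_s$ and to $0$ outside $B_{8^Ns}$, such that $|b|^p\le Cs^{-d}\int_{B_{8^Ns}}|v|^p\,dx$ and
\[
\E^T_\e(v^{\rm in})+\E^T_\e(v-v^{\rm in},B_R)\le\E^T_\e(v,B_R)+\frac CN\,G_\e\big(v,B_{8^Ns}\setminus\overline B_s\big).
\]
The constant $C$ does not depend on $T,N,s,R,\e$.
\end{lemma}

\begin{proof}
Among the $N$ disjoint annuli $A=B_{8t}\setminus\overline B_t$ with $t=8^ks$ and $0\le k<N$, choose one that minimizes $G_\e(v,A)$. Let $b:=v_A$, $\zeta(x):=1\wedge(5-|x|/t)^+$ and $v^{\rm in}:=\zeta(v-b)$.

Let $|\xi|<T$. If $x\notin A':=B_{6t}\setminus\overline B_{3t}$, then one of $D^\xi_\e v^{\rm in}(x)$ and $D^\xi_\e(v-v^{\rm in})(x)$ vanishes and the other equals $D^\xi_\e v(x)$. If $x\in A'$, both are bounded by $|D^\xi_\e v(x)|+|\xi||v(x)-b|/t$. Since $A'+B_{\e(r_0+T)}\subset A$, \eqref{long} and \eqref{PW} show that the points of $A'$ contribute at most $CG_\e(v,A)$.
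\end{proof}

The next lemma is the source of the density $\fv$.

\begin{lemma}\label{le:vol}
Let $A\subset\rr^d$ be open. Let $E_j\subset A$ satisfy $0<|E_j|<\infty$ and $\dist(E_j,\rr^d\setminus A)/\e_j\to\infty$. Let $v_j=-z_j$ on $E_j$, with $z_j\to z$, and suppose that for every $T>0$
\begin{equation}\label{dilute}
\frac1{|E_j|}\int_{E_j}\int_{B_T}|v_j(x+\e_j\xi)|^p\,d\xi\,dx\to0 .
\end{equation}
Then $\liminf_j\e_j^p|E_j|^{-1}\E_{\e_j}(v_j,A)\ge\fv(z)/|B_1|$.
\end{lemma}

\begin{proof}
We may assume $z\ne0$. Let $0<\eta<|z|/2$. Let $\theta_j(\xi)$ be the proportion of points $x\in E_j$ with $|v_j(x+\e_j\xi)|<\eta$. By \eqref{dilute}, $\theta_j\to1$ in measure on $B_T$.

Consider the pairs $(x,x+\e_j\xi)$ with first point in $E_j$ and $|v_j|<\eta$ at the second point, and the pairs with second point in $E_j$ and $|v_j|<\eta$ at the first. For large $j$ these two families are disjoint, and
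\[
\frac{\e_j^p}{|E_j|}\E_{\e_j}(v_j,A)\ge\int_{B_T}\Big(\theta_j(\xi)\min_{|y|\le2\eta}f^\infty(\xi,z+y)+\theta_j(-\xi)\min_{|y|\le2\eta}f^\infty(\xi,-z+y)\Big)d\xi .
\]
Let $j\to\infty$, then $\eta\to0$, then $T\to\infty$.
\end{proof}

Conversely, for every measurable set $E$ we clearly have
\begin{equation}\label{volup}
\E_\e(-z\chi_E)\le\e^{-p}|E|\,\fv(z)/|B_1| .
\end{equation}

\subsection{Approximating capacitary densities}

We collect some properties of $\CAP_\e$; compare \cite[Section 6.3]{AGL}.

\begin{lemma}\label{le:cap}
\begin{itemize}
\item[\rm(a)] For $\e\ge0$, the function $z\mapsto\CAP_\e(s,R;z)^{1/p}$ is positively $1$-homogeneous and Lipschitz with constant $C\cp(s,R)^{1/p}$. Moreover $\CAP_{t\e}(ts,tR;z)=t^{d-p}\CAP_\e(s,R;z)$ for $t>0$.
\item[\rm(b)] For every $\eta>0$ there is $K_\eta$ such that, for all $\e>0$ and all $s,R,z$, some competitor $v$ satisfies $|v|\le K_\eta|z|$ and $\E_\e(v)\le(1+\eta)\CAP_\e(s,R;z)$.
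\item[\rm(c)] For fixed $L>1$, $\CAP_\e(1,L;z)\to\CAP_0(1,L;z)$ as $\e\to0$, uniformly for $|z|\le1$.
\item[\rm(d)] If $p<d$, then $c\,(1\wedge a^{-p})|z|^p\le\varphi_a(z)\le C|z|^p$ for all $a\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Homogeneity and scaling are immediate. For $\e>0$, add $(z-z')\psi$ to a competitor for $z$, where $\psi$ is the capacitary potential of $B_s$ in $B_R$. Since $[\psi]_\e\le C\|\nabla\psi\|_{L^p}$, \eqref{tail} gives the Lipschitz bound. For $\e=0$ the bound follows from the pointwise convergence in (c).

For (b), let $z\ne0$ and let $v$ be a competitor. By Lemma \ref{le:split} and \eqref{add} for $f^\infty$, there is $t\in\{2|z|,4|z|,\dots,2^N|z|\}$ with
\[
\E_\e(\Theta_t(v))+\E_\e(\Lambda_t(v))\le(1+CN^{-1/p})\,\E_\e(v).
\]
The function $\Theta_t(v)$ is again a competitor, and it is bounded by $2^N|z|$.

For (c), by the Lipschitz bound it suffices to prove pointwise convergence. Almost minimizers are relatively compact in $L^p(B_{L+1};\rr^m)$, by \eqref{poinc} and Proposition \ref{pr:known}. So Theorem \ref{th:hom} gives the lower bound. For the upper bound, let $v\in W^{1,p}$ be a competitor for $\CAP_0(1,L;z)$ and apply Lemma \ref{le:small} to $f^\infty$ in $B_{L+1}$. Since $a_j=0$ on $\{\nabla v=0\}$, the function $v+a_j$, extended by zero, is a competitor. By \eqref{tail}, $\E_{\e_j}(v+a_j)\le(1+\vartheta_{1/\e_j})\E_{\e_j}(v+a_j,B_{L+1})$, which gives the upper bound.

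The upper bound in (d) follows from (a). For $a=0$ the lower bound is classical. For $a>0$, apply Lemma \ref{le:chain} to a competitor $v$, with $s=\max\{1,T_0a\}$ and $R\to\infty$. This gives $s^{-d}|z|^p\le Cs^{p-d}\E_a(v)$.
\end{proof}

\subsection{Asymptotics of the capacitary densities}

The next two lemmas are versions of \cite[Proposition 6.7]{AGL} and of results in \cite{Si,BF}. We prove them in the form needed here.

\begin{lemma}\label{le:sub}
Let $p<d$, $0<a_j\to a\in[0,\infty)$ and $R_j\to\infty$. Then $\CAP_{a_j}(1,R_j;z)\to\varphi_a(z)$.
\end{lemma}

\begin{proof}
Let $a>0$ and $t_j:=a/a_j\to1$. Then $\CAP_{a_j}(1,R_j;z)=t_j^{p-d}\CAP_a(t_j,t_jR_j;z)$. If a function bounded by $K_\eta|z|$ is redefined as $-z$ between the spheres of radii $1$ and $t_j$, the change has seminorm $[\cdot]_a$ tending to $0$. By Lemma \ref{le:cap}(b) and \eqref{tail}, $\CAP_a(t_j,t_jR_j;z)-\CAP_a(1,t_jR_j;z)\to0$. The claim follows.

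Let $a=0$. For every $L$, Lemma \ref{le:cap}(c) bounds the upper limit by $\CAP_0(1,L;z)$. So the upper limit is at most $\varphi_0(z)$. For the lower limit, apply Lemma \ref{le:join} to almost minimizers, with $R=\infty$ and fixed $T$, $N$ and $s\ge1$. By Lemma \ref{le:chain}, the resulting vectors satisfy $|b_j|^p\le C(N,z)s^{p-d}$. By \eqref{tail},
\[
\CAP_{a_j}(1,8^Ns;z+b_j)\le(1+\vartheta_T)(1+C/N)\,\CAP_{a_j}(1,R_j;z)+o(1).
\]
By Lemma \ref{le:cap}(c), the left side is at least $\varphi_0(z+b_j)-o(1)$. Let $j\to\infty$, then $s\to\infty$, then $N,T\to\infty$.
\end{proof}

\begin{lemma}\label{le:log}
Let $p=d$. The limit defining $\flog$ exists, and $c|z|^d\le\flog(z)\le C|z|^d$. If $a_j\to0^+$ and $R_j\to\infty$, then
\[
(\log R_j)^{d-1}\CAP_{a_j}(1,R_j;z)\to\flog(z)\qquad\text{uniformly for }|z|\le1 .
\]
\end{lemma}

\begin{proof}
Set $J(l,z):=\CAP_0(1,e^l;z)$. This function is nonincreasing in $l$ and comparable to $l^{1-d}|z|^d$. Adding a competitor to a rescaled one gives $J(l+l',z+z')\le J(l,z)+J(l',z')$. In particular $J(nl,z)\le n^{1-d}J(l,z)$, so $l^{d-1}J(l,z)$ converges to its infimum as $l\to\infty$. Subadditivity also gives
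\begin{equation}\label{conv}
\flog(z_1+\dots+z_n)\le n^{d-1}\sum_{k=1}^n\flog(z_k),
\end{equation}
which is the convexity observed in \cite{BF}. By Lemma \ref{le:cap}(a), it remains to prove the convergence for fixed $z$.

Fix $L>1$ and let $n:=\lfloor\log R_j/\log(2L)\rfloor$. For $0\le k<n$, let $v_k$ be almost optimal for
\[
\CAP_{a_j}\big((2L)^k,L(2L)^k;z/n\big)=n^{-d}\,\CAP_{a_j(2L)^{-k}}(1,L;z).
\]
Then $\sum_kv_k$ is a competitor for $\CAP_{a_j}(1,R_j;z)$. If $a_j|\xi|<1$, at most one $D^\xi_{a_j}v_k(x)$ is nonzero. By \eqref{tail} and Lemma \ref{le:cap}(c), the upper limit in the statement is at most $(\log2L)^{d-1}\CAP_0(1,L;z)$. This tends to $\flog(z)$ as $L\to\infty$.

For the lower limit, fix $T$, $N$ and $L>8^N$, and let $n:=\lceil\log R_j/\log L\rceil$. Let $w_0=v$ be a competitor. For $k=1,\dots,n-1$, apply Lemma \ref{le:join} to $w_{k-1}$ with $s=L^k$ and $R=\infty$. Call the resulting vector $b_k$, and set $v_k:=w_{k-1}^{\rm in}$ and $w_k:=w_{k-1}-v_k$. Finally set $v_n:=w_{n-1}$, $b_0:=-z$, $b_n:=0$ and $z_k:=b_k-b_{k-1}$.

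Then $\sum_kz_k=z$. Each $v_k$ equals $-z_k$ on $B_{L^{k-1}}$ and vanishes outside $B_{8^NL^k}$. The annuli $B_{8^NL^k}\setminus\overline B_{L^k}$ are disjoint, and $w_{k-1}=v$ on the $k$-th one. Summing the inequalities of Lemma \ref{le:join}, and using Lemma \ref{le:cap}(c) and \eqref{conv}, we get
\begin{align*}
(1+\vartheta_T)(1+C/N)\,\E_{a_j}(v)&\ge\sum_k\E_{a_j}(v_k)\ge(1-o(1))\sum_k\CAP_0(1,8^NL;z_k)\\
&\ge(1-o(1))\big(n\log(8^NL)\big)^{1-d}\flog(z).
\end{align*}
Multiply by $(\log R_j)^{d-1}$. Let $j\to\infty$, then $L\to\infty$, then $N,T\to\infty$.
\end{proof}

We can now compute the energy of a single hole.

\begin{proposition}\label{pr:one}
Consider case {\rm(i)} of Theorem \ref{th:B} with $\lambda<\infty$, or case {\rm(iii)}. Then $\e_j=o(\delta_j)$, the function $\kappa$ is continuous, and for every $\tau>0$
\[
\delta_j^{-d}\,\CAP_{\e_j}(r_j\rho,\tau\delta_j;z)\to\kappa(\rho,z)\qquad\text{locally uniformly in }(\rho,z)\in(0,\infty)\times\rr^m .
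\]
\end{proposition}

\begin{proof}
Set $\bar r_j:=\max\{r_j,\e_j\}$. In case (i) we have $\e_j\le Cr_j$. In case (iii) we have
\begin{equation}\label{expo}
|\log\bar r_j|\ge c\,\delta_j^{-d/(d-1)}.
\end{equation}
So in both cases $\e_j=o(\delta_j)$, and $\cp(r_j\rho,\tau\delta_j)\le C\delta_j^d$ for bounded $\rho$. By Lemma \ref{le:cap}(a), it suffices to fix $z$ and prove convergence along every sequence $\rho^j\to\rho>0$. In case (i) this follows from Lemma \ref{le:sub} by scaling.

Consider case (iii). Choose $s_j$ with $\bar r_j\ll s_j\ll\bar r_j/\delta_j$. If $\gamma=\infty$, then $\bar r_j\delta_j\ll r_j$, and we also require $s_j\delta_j\ll r_j$. By \eqref{expo}, $\log(\tau\delta_j/s_j)/|\log\bar r_j|\to1$. So Lemma \ref{le:log} gives
\begin{equation}\label{outer}
\delta_j^{-d}\,\CAP_{\e_j}(s_j,\tau\delta_j;\cdot)\to\lambda\flog\qquad\text{locally uniformly}.
\end{equation}
For the upper bound, add $-z'\chi_{B_{r_j\rho^j}}$ to an almost minimizer for $\CAP_{\e_j}(s_j,\tau\delta_j;z-z')$. For fixed $T$ and large $j$, the energies $\E^T_{\e_j}$ of the two functions add up. By \eqref{tail}, \eqref{volup} and \eqref{outer}, the upper limit is at most $\gamma\rho^d\fv(z')+\lambda\flog(z-z')$.

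For the lower bound we may assume $\lambda>0$. Let $v_j$ be almost minimizers, so that $\E_{\e_j}(v_j)\le C\delta_j^d$. Pass to a subsequence realizing the lower limit. Lemma \ref{le:join}, with $s=s_j$ and $R=\infty$, gives
\begin{equation}\label{series}
\E_{\e_j}(v_j^{\rm in})+\CAP_{\e_j}(s_j,\tau\delta_j;-b_j)\le(1+\vartheta_T)(1+C/N)\,\E_{\e_j}(v_j).
\end{equation}
By \eqref{outer} and homogeneity, $(b_j)$ is bounded. So we may assume that $z+b_j\to z'$. We have $v_j^{\rm in}=-(z+b_j)$ on $E_j:=B_{r_j\rho^j}$, and by \eqref{poinc}
\[
\int|v_j^{\rm in}|^d\,dx\le C(N)(s_j\delta_j)^d .
\]
If $\gamma=\infty$, the right side is $o(r_j^d)$, so $z'=0$. If $\gamma<\infty$, then $\bar r_j=\e_j$ for large $j$, the right side is $o(\e_j^d)$, and Lemma \ref{le:vol} applies. In both cases $\liminf_j\delta_j^{-d}\E_{\e_j}(v_j^{\rm in})\ge\gamma\rho^d\fv(z')$. Since $-b_j\to z-z'$, we conclude from \eqref{outer} and \eqref{series} by letting $N,T\to\infty$.
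\end{proof}

\section{Proof of Theorem \ref{th:A}}

Pass to a subsequence along which $F_j$ and the model functionals $\Gamma$-converge. Let $\Phi$ be as in Theorem \ref{th:dec}, and let $w,U,\mu$ be as in Proposition \ref{pr:mu}. Since $F\ge F_0$, the limit is $+\infty$ outside $W^{1,p}$. By Theorem \ref{th:dec}, $\Phi(u)$ equals the right side of \eqref{formula}. It remains to represent $\Phi$ as an integral.

\medskip
\noindent{\bf Step 1: comparison with $\mu$.} Let $(c_j)$ be a scalar screening sequence for $v\in W^{1,p}(\Omega)$, with $e_j[c_j]$ converging to $\sigma$. By \eqref{leib}, for every Lipschitz $\phi$,
\[
\int|\phi|^p\,d\sigma\ge\Psi(\phi v)=\int|\phi|^p|\tilde v|^p\,d\mu .
\]
Hence $\sigma\ge|\tilde v|^p\mu$. If $(c_j)$ is optimal for $\Psi$, the two measures have the same mass, so they coincide. Arguing by components, we obtain two facts for $u\in W^{1,p}(\Omega;\rr^m)$:
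\begin{itemize}
\item[(A)] if a screening sequence for $u$ generates $(\nu,\sigma)$, then $\sigma\ge c|\tilde u|^p\mu$;
\item[(B)] if $\int|\tilde u|^p\,d\mu<\infty$, there is a screening sequence for $u$, defined for all $j$, such that every pair $(\nu,\sigma)$ it generates satisfies $\sigma\le C|\tilde u|^p\mu$.
\end{itemize}
In particular, $\Phi(u)<\infty$ if and only if $\int|\tilde u|^p\,d\mu<\infty$.

Let $(c_j)$ be optimal for $\Phi(u)$ and generate $(\nu,\sigma)$. By (A), (B) and Lemma \ref{le:meas}, both $\nu$ and $\sigma$ lie between $c|\tilde u|^p\mu$ and $C|\tilde u|^p\mu$. They are therefore concentrated on $U$, where $\mu$ is $\sigma$-finite. So $\nu=g_u\mu$ for a Borel function $g_u$ with
\begin{equation}\label{gu}
c|\tilde u|^p\le g_u\le C|\tilde u|^p\qquad\mu\text{-a.e.}
\end{equation}
At this stage $g_u$ may depend on the chosen sequence.

\medskip
\noindent{\bf Step 2: pointwise dependence on $u$.} Let $(c_j)$ and $(c_j')$ be optimal for $u$ and $u'$, with densities $g_u$ and $g_{u'}$ along a common subsequence. Let $(b_j)$ be given by (B) for $u'-u$. Then $c_j+b_j$ is a screening sequence for $u'$. By ({\bf L}) and Young's inequality, for $0<\eta\le1$,
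\[
\hat f(\xi,a+b)\le\hat f(\xi,a)+CM(\xi)\big(|b|+\eta|a|^p+\eta^{1-p}|b|^p\big).
\]
Comparing $(c_j')$ with $(c_j+b_j)$ by Lemma \ref{le:meas}, along a further subsequence, we obtain
\[
g_{u'}\le g_u+C\eta|\tilde u|^p+C\eta^{1-p}|\tilde u-\tilde u'|^p\qquad\mu\text{-a.e.}
\]
Minimizing pointwise over rational $\eta$ and exchanging $u$ and $u'$ gives
\begin{equation}\label{gulip}
|g_u-g_{u'}|\le C(|\tilde u|+|\tilde u'|)^{p-1}|\tilde u-\tilde u'|\qquad\mu\text{-a.e.}
\end{equation}

\noindent{\bf Step 3: construction of $g$.} For each $y\in{\mathbb Q}^m$ fix an optimal sequence for $wy$. By a diagonal argument, pass to a subsequence along which all of them generate measures. For $\mu$-a.e.\ $x\in U$, the bounds \eqref{gu} and \eqref{gulip} hold at $x$ for all the functions $wy$ simultaneously. For such $x$, the map $\tilde w(x)y\mapsto g_{wy}(x)$ is defined on a dense subset of $\rr^m$. It extends to a continuous function $g(x,\cdot)$ satisfying \eqref{gprop}. On the remaining Borel set of points $x\in\Ob$ we put $g(x,z):=|z|^p$. The function $g$ is Borel in $x$ and continuous in $z$, hence Borel.

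Now let $\Phi(u)<\infty$, and let an optimal sequence for $u$ generate $(\nu,\sigma)$ along a further subsequence. Applying \eqref{gulip} with $u'=wy$ for all $y\in{\mathbb Q}^m$, we get $g_u=g(\cdot,\tilde u)$ $\mu$-a.e.\ in $U$. Outside $U$, both functions vanish $\mu$-a.e. Thus
\begin{equation}\label{nu}
\nu=g(\cdot,\tilde u)\,\mu,
\end{equation}
and $\Phi(u)=\nu(\Ob)=\int g(x,\tilde u)\,d\mu$. If $\Phi(u)=\infty$, this integral is infinite by Step 1. \qed

\section{Proof of Theorem \ref{th:B}}\label{sec:B}

By the Urysohn property, it suffices to identify the limit along a subsequence on which Theorem \ref{th:A} holds for both $f$ and $f^\infty$.

\medskip
\noindent{\bf Step 1: reduction to $f=f^\infty$.} For $R\ge1$ set
\[
\beta_R(\xi):=\sup_{|z|\ge R}|z|^{-p}|\hat f(\xi,z)-f^\infty(\xi,z)| .
\]
Then $\beta_R\le CM$. By ({\bf L}), the convergence in ({\bf H}$_\infty$) is uniform for $|z|=1$, so $\beta_R\to0$ pointwise as $R\to\infty$. For a screening sequence $(c_j)$, \eqref{longA} gives
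\[
|H(D_jc_j)-\E_{\e_j}(c_j,\Omega)|\le C(R)\|D_jc_j\|_{L^1(\omega)}+C\int_{\rr^d}\beta_R(\xi)(1+|\xi|^p)\,d\xi .
\]
So the left side tends to $0$. By \eqref{formula}, $f$ and $f^\infty$ have the same extra term. From now on we assume $f=f^\infty$.

In Steps 2--4 we also assume $\lambda\wedge\gamma<\infty$. Since $\lambda_j=\gamma_j\alpha_j^p$ for $p<d$, this means that $\lambda<\infty$ in case (i) and $\gamma<\infty$ in case (ii). In all cases $\kappa(\rho,z)\le C(1+\rho^q)|z|^p$. We shall prove the following for every constant $z\in\rr^m$:
\begin{itemize}
\item[(U)] $F(z)\le|\Omega|\,\varphi(z)$;
\item[(V)] $\liminf_j\E_{\e_j}(c_j,A')\ge|A|\,\varphi(z)$ for every screening sequence $(c_j)$ for $z$ and all open cubes $A\subset\subset A'\subset\subset\Omega$.
\end{itemize}
We write $x_i:=\delta_jy_i$. Given $\tau\in(0,1)$, we call $i$ {\em good} if $(\rho_i,\ell_i)\in K_\tau:=[\tau,1/\tau]\times[3\tau,\infty)$, and {\em bad} otherwise. We only use values of $\tau$ with $\pi(\partial K_\tau)=0<\pi(K_\tau)$. The balls $B_{\tau\delta_j}(x_i)$ with good indices are at mutual distance at least $\tau\delta_j$.

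For every $k$ we have $\max_i\rho_i^q\le k+\sum_i(\rho_i^q-k)^+$. So ({\bf E}$_q$) implies
\begin{equation}\label{max}
\delta_j^d\max_{x_i\in\Omega'}\rho_i^q\to0 .
\end{equation}

\noindent{\bf Step 2: cases (i) and (iii).} We first prove (V). For each good $i$ with $x_i\in A$, apply Lemma \ref{le:join} to $c_j(x_i+\cdot)$, with $R=\tau\delta_j$ and $s=8^{-N}R$. For large $j$ we obtain vectors $b_{j,i}$ such that
\[
\sum_i\CAP_{\e_j}(r_j\rho_i,\tau\delta_j;z+b_{j,i})\le(1+\vartheta_T)(1+C/N)\,\E_{\e_j}(c_j,A')
\]
and $\delta_j^d\sum_i|b_{j,i}|^p\le C(N,\tau)\|c_j\|^p_{L^p}\to0$. After discarding $o(\delta_j^{-d})$ indices, the $b_{j,i}$ tend to $0$ uniformly in $i$. By Proposition \ref{pr:one} and ({\bf E}$_q$), the lower limit of the left side is at least $|A|\int_{K_\tau}\kappa(\rho,z)\,d\pi$. Letting $N,T\to\infty$ and $\tau\to0$ gives (V).

To prove (U), fix $\eta>0$. For each good hole that meets $\Omega$, take the competitor for $\CAP_{\e_j}(r_j\rho_i,\tau\delta_j;z)$ given by Lemma \ref{le:cap}(b) and centre it at $x_i$. Let $v_j$ be the sum of these functions, so that $|v_j|\le K_\eta|z|$. Their energies $\E^T_{\e_j}$ add up as soon as $T\e_j<\tau\delta_j$. By \eqref{tail}, \eqref{poinc}, Proposition \ref{pr:one} and ({\bf E}$_q$),
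\[
v_j\to0\text{ in }L^p,\qquad\limsup_j\E_{\e_j}(v_j)\le(1+\eta)|\Omega|\,\varphi(z).
\]

For each bad $i$ with $x_i\in\Omega'$, let $\psi_{j,i}$ be the capacitary potential of the hole in a concentric ball. In case (i) we take the ball of radius $2r_j\rho_i$. Then $[\psi_{j,i}]^p_{\e_j}\le C(r_j\rho_i)^{d-p}\le C\delta_j^d\rho_i^q$, and by \eqref{max}
\[
\sum_{x_i\in\Omega'}(r_j\rho_i)^d\le C\max_{x_i\in\Omega'}(r_j\rho_i)^p\to0 .
\]
In case (iii) we take the ball of radius $\delta_j^2$. By \eqref{expo} and \eqref{max}, $\log(\delta_j^2/(r_j\rho_i))\ge\frac12|\log\bar r_j|$ for large $j$ and all $x_i\in\Omega'$. Hence $[\psi_{j,i}]^d_{\e_j}\le C\delta_j^d$. In both cases the total volume of these balls tends to $0$, and the same estimates give $|P_j|\to0$. So $\psi_j:=\max_i\psi_{j,i}$ tends to $0$ in $L^p$, and
\[
\limsup_j\,[\psi_j]_{\e_j}^p\le\limsup_j\sum_i[\psi_{j,i}]_{\e_j}^p\le C\int_{(0,\infty)^2\setminus K_\tau}(1+\rho^q)\,d\pi .
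\]
The functions $u_j:=(1-\psi_j)(z+v_j)$ vanish on $P_j$ and converge to $z$. Moreover
\[
D^\xi_{\e_j}u_j=(1-\psi_j(x))D^\xi_{\e_j}v_j-(z+v_j(x+\e_j\xi))D^\xi_{\e_j}\psi_j .
\]
By homogeneity, the factor $1-\psi_j$ does not increase the energy. So ({\bf L}) gives
\[
\F_j(u_j)\le\E_{\e_j}(v_j)+C(\eta,z)\big([v_j]_{\e_j}+[\psi_j]_{\e_j}\big)^{p-1}[\psi_j]_{\e_j}.
\]
Letting $j\to\infty$, then $\tau\to0$, then $\eta\to0$ gives (U).

\medskip
\noindent{\bf Step 3: case (ii).} By \eqref{max}, the largest radius tends to $0$. Hence ({\bf E}$_d$) gives
\[
\limsup_j\e_j^{-p}|P_j|\le\gamma|B_1||\Omega|\int\rho^d\,d\pi .
\]
In particular $|P_j|\to0$. Testing with $z-z\chi_{P_j}$ and using \eqref{volup} proves (U).

For (V) we may assume $\gamma>0$. We have $r_j=o(\e_j)$. For $p<d$ this is the assumption $\alpha=\infty$, and for $p\ge d$ it follows from $(r_j/\e_j)^d=\gamma_j\delta_j^d\e_j^{p-d}$. Let $E_j$ be the union of the good holes with $x_i\in A$. These holes are disjoint for large $j$, so
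\[
\e_j^{-p}|E_j|\to\gamma|B_1||A|\int_{K_\tau}\rho^d\,d\pi>0 .
\]
We check \eqref{dilute} for $v_j=c_j$ and $T\ge T_0$. With $s_j:=(T+1)\e_j$, its left side is at most a constant times
\[
I_j:=\delta_j^d\sum_is_j^{-d}\int_{B_{s_j}(x_i)}|c_j|^p\,dx ,
\]
where the sum runs over the good indices with $x_i\in A$. If $4s_j>\tau\delta_j$, each point belongs to at most $C(s_j/\delta_j)^d$ of the balls $B_{s_j}(x_i)$, and so $I_j\le C\|c_j\|^p_{L^p}$. If $4s_j\le\tau\delta_j$, Lemma \ref{le:chain} in the disjoint balls $B_{\tau\delta_j}(x_i)$ gives
\[
I_j\le C\|c_j\|^p_{L^p}+\frac{C\delta_j^d}{\cp(s_j,\tau\delta_j)}\,G_{\e_j}(c_j,\Omega).
\]
Here $G_{\e_j}(c_j,\Omega)$ is bounded, and
\[
\frac{\delta_j^d}{\cp(s_j,\tau\delta_j)}\le C\begin{cases}\delta_j^d\e_j^{p-d}=\gamma_j^{-1}\alpha_j^{-d}&\text{if }p<d,\\ \delta_j^d|\log\e_j|^{d-1}=\lambda_j^{-1}&\text{if }p=d,\\ \delta_j^p&\text{if }p>d.\end{cases}
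\]
Each of these quantities tends to $0$ in case (ii). So $I_j\to0$ and Lemma \ref{le:vol} applies. Letting $\tau\to0$ gives (V).

\medskip
\noindent{\bf Step 4: identification of the limit.} By (U), the constant $z$ has an optimal sequence. By \eqref{nu}, its energy measure is $\nu=g(\cdot,z)\mu$. By (V), $\nu(\overline A)\ge|A|\varphi(z)$ for every cube $A\subset\subset\Omega$, so $\nu\ge\varphi(z)\chi_\Omega\,dx$. By (U), $\nu(\Ob)\le|\Omega|\varphi(z)$. Therefore
\[
g(\cdot,z)\,\mu=\varphi(z)\chi_\Omega\,dx\qquad\text{for every }z\in\rr^m .
\]
Approximating $\tilde u$ by simple functions and using \eqref{gprop}, we get $\int g(x,\tilde u)\,d\mu=\int_\Omega\varphi(u)\,dx$. This proves the theorem when $\lambda\wedge\gamma<\infty$.

\medskip
\noindent{\bf Step 5: degenerate cases.} We have $\fv(z)\ge c|z|^p$. Together with Lemmas \ref{le:cap}(d) and \ref{le:log}, this shows that in all three cases
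\begin{equation}\label{nondeg}
\kappa(\rho,z)\ge c\,(\lambda\wedge\gamma)(1\wedge\rho^d)|z|^p,
\end{equation}
with $c$ independent of $\alpha,\gamma,\lambda$.

Let $\lambda\wedge\gamma=\infty$ and $k>0$. For fixed $\e_j$ and $\delta_j$, the quantity $\lambda_j\wedge\gamma_j$ depends continuously on $r_j$ and tends to $0$ with $r_j$. So for large $j$ it equals $k$ at some $r_j'\le r_j$. Replace $r_j$ by $r_j'$ and $\rho_i$ by $\rho_i\wedge1$. This shrinks the holes, and the new marks satisfy ({\bf E}$_q$) for every $q$. Along a subsequence the new parameters converge, so Steps 2--4 and \eqref{nondeg} give $F(u)\ge ck\int_\Omega|u|^p\,dx$. Since $k$ is arbitrary, $F(u)=+\infty$ for $u\ne0$. The extra term vanishes at $u=0$ by Theorem \ref{th:A}. This agrees with the stated formula and completes the proof.

Finally, we check the optimality claimed in Remark \ref{rem:B}. Apply the theorem to the marks $\rho_i\wedge k$. In cases (i) and (ii) with $\lambda\wedge\gamma>0$, we have $\kappa(\rho,z)\ge c\rho^q|z|^p$ for $\rho\ge1$. If $\int\rho^q\,d\pi=\infty$, letting $k\to\infty$ shows that the lower $\Gamma$-limit is $+\infty$ at every $u\ne0$. \qed

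\medskip
The table lists the density $\varphi$ for the periodic lattice. The earlier results in the last column assume that $f$ is $p$-homogeneous.

\begin{center}
\renewcommand\arraystretch{1.6}
\begin{tabular}{|l|c|l|}
\hline
Regime&$\varphi(z)$&Earlier result\\
\hline
$p<d$, $\alpha<\infty$&$\lambda\varphi_\alpha(z)$&\cite{AGL}\\
\hline
$p<d$, $\alpha=\infty$&$\gamma\fv(z)$&\cite{AGL} for $\gamma=0$\\
\hline
$p=d$&$\min_{z'}\{\gamma\fv(z')+\lambda\flog(z-z')\}$&\cite{BF} for $\alpha=0$, $0<\lambda<\infty$\\
\hline
$p>d$&$\gamma\fv(z)$&\\
\hline
\end{tabular}
\end{center}

For $p=d$ we have $\gamma=\infty$ as soon as $\e_j\delta_j\ll r_j$. So the convex density $\lambda\flog$ of \cite{BF} persists for holes much smaller than the interaction range. Convexity can fail when $r_j\sim\e_j\delta_j$. For example, let $\lambda=\infty$ and $f(\xi,z)=\chi_{B_1}(\xi)h(z)$, where $h$ is even, $d$-homogeneous, locally Lipschitz, positive away from $0$ and not convex. Then $\varphi=2\gamma|B_1|^2h$.

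\end{document}
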